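\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ew}{\lambda}
\newcommand{\nf}{{\mathcal N}}
\newcommand{\ttt}{{\mathcal T}}
\newcommand{\last}{{\mathsf{last}}}

\begin{document}

\title{A short proof that Stallings' group is autostackable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brittenham, Hermiller and Johnson proved that Stallings' group, which
is not of type $FP_3$, is autostackable. We give a simpler proof, over
the same generating set. The normal forms are the freely reduced words
in a concatenation of three free monoids, the flow function has three
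rules, and it terminates by two inductions on word length.
We also give short proofs of their closure theorems, with a new
argument for graph products.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Autostackability was defined by Brittenham, Hermiller and
Holt~\cite{BHH} as a common generalization of having a prefix-closed
automatic structure and having a finite complete rewriting system.
Like these properties, it yields a finite presentation and a solution
of the word problem by finite state automata. It is broad enough to
hold for the fundamental groups of all compact
3-manifolds~\cite{BHS,GL}.

To state the definition, fix a group $G$, a finite inverse-closed
generating set $A$, and a maximal tree $\ttt$ in the Cayley graph.
Write $e_{g,x}$ for the directed edge from $g$ to $gx$ with label
$x\in A$; we say that it lies in $\ttt$ if its underlying undirected
edge does. The {\em normal form} $y_g$ of $g$ is the label of the
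geodesic in $\ttt$ from $1$ to $g$, and $\nf$ is the set of these
words. A {\em flow function} assigns to each directed edge $e$ a
directed path $\Phi(e)$, subject to three conditions.
\begin{itemize}
\item[(F1)] $\Phi(e)$ starts and ends where $e$ does.
\item[(F2d)] $\Phi(e)=e$ for every $e$ in $\ttt$.
\item[(F2r)] There is no infinite sequence $e_1,e_2,\dots$ of edges
outside $\ttt$ in which each $e_{i+1}$ lies on $\Phi(e_i)$.
\end{itemize}
The last condition, phrased here as in~\cite{BHS}, says that
``lies on the image of'' generates a well-founded strict partial order
on the edges outside $\ttt$. We call $\Phi$ {\em bounded} if the
lengths of the paths $\Phi(e)$ are bounded. Its {\em stacking map}
$\phi:\nf\times A\ra A^*$ sends $(y_g,x)$ to the label of
$\Phi(e_{g,x})$.

\begin{definition}[\cite{BH,BHH}]
The group $G$ is {\em stackable} over $A$ if some maximal tree carries
a bounded flow function. It is {\em autostackable} [respectively,
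{\em algorithmically stackable}] over $A$ if this flow function can be
chosen so that
$$
graph(\phi):=\{(y,x,\phi(y,x)) \mid y\in\nf,\ x\in A\}
$$
is synchronously regular [respectively, decidable].
\end{definition}

Section~\ref{sec:notation} fixes notation and records how the
conditions in this definition will be checked.

Section~\ref{sec:closure} treats the closure of these three classes
under graph products, extensions and finite index supergroups, proved
by Brittenham, Hermiller and Johnson~\cite{BHJ}. For graph products we
choose the normal forms from right to left, which makes the long case
analysis of~\cite{BHJ} unnecessary. For the other two constructions we
use their stacking maps and only shorten the verification.

Section~\ref{sec:stallings}, which is independent of
Section~\ref{sec:closure}, contains our main proof.
Automatic groups~\cite{Alonso} and groups with finite complete
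rewriting systems~\cite{Anick} are of type $FP_\infty$. The main result
of~\cite{BHJ} (see also Johnson's thesis~\cite{Johnson}) is that
autostackable groups need not be. The example is Stallings' group
\begin{equation}\label{eq:stallings}
\begin{split}
\langle a,b,c,d,s \mid\ & [a,c]=[a,d]=[b,c]=[b,d]=1,\\
 & [s,ab^{-1}]=[s,ac^{-1}]=[s,ad^{-1}]=1\rangle,
\end{split}
\end{equation}
whose third integral homology group is not finitely
generated~\cite{Stallings}.

\smallskip

\noindent{\bf Theorem~\ref{thm:stallings}.} {\em Stallings' group is
autostackable over $\{a^{\pm1},b^{\pm1},c^{\pm1},d^{\pm1},s^{\pm1}\}$.}

\smallskip

\noindent{\bf Corollary~\ref{cor:fp3}.} {\em Autostackability does not
imply type $FP_3$.}

\smallskip

In~\cite{BHJ} an element of this group is written as a word in $a,b$,
then a word in $c,d$, then a word in $a,s$. The stacking map there has
four nontrivial rules. Condition (F2r) is proved with a rank in
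$\mathbb N^3$, by estimating the rank of each edge produced by each
rule; this requires computing new normal forms and, for one rule,
separating cases according to signs.

We keep the relations used in those rules, up to renaming generators,
but change the tree: our last block is a word in $c,s$, so that it
shares the letter $c$ with the block before it. Then every edge
labeled by $c$ or $s$ lies in the tree, and $a$ and $b$ obey the same
rules. An edge labeled by $a$ or $b$ simply slides back along the
normal form. An edge labeled by $d$ slides back along the last block,
at the cost of some edges labeled by $a$. Since these have already
been dealt with, their positions never have to be found.

Later general results do not give the theorem directly. Hermiller and
Mart\'inez-P\'erez~\cite{HMP} proved that stackability passes to HNN
extensions over finitely generated subgroups, but their autostackable
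version has further hypotheses. (They also found metabelian
autostackable groups not of type $FP_3$, by a separate construction.)
The combination theorem of~\cite{BHS} needs autostackable edge groups,
whereas the edge group of the HNN splitting displayed
in~\eqref{eq:stallings} is not finitely presented.

\section{Notation and background}\label{sec:notation}

We write $\ew$ for the empty word, $l(w)$ for the length of a word $w$,
and $\last(w)$ for its last letter, with $\last(\ew)=\ew$.
Any prefix-closed set $\nf\subseteq A^*$ containing exactly one word
$y_g$ for each $g\in G$ comes from a maximal tree $\ttt$, and
\begin{equation}\label{eq:tree}
e_{g,x}\text{ lies in }\ttt \iff y_gx\in\nf \text{ or }
\last(y_g)=x^{-1}.
\end{equation}

\subsection{Termination}
We specify $\Phi$ by giving $\phi$. Condition (F1) then says that
$\phi(y,x)$ and $x$ represent the same element, and $\Phi$ is bounded
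exactly when $\phi$ takes finitely many values.
Say that an edge {\em terminates} if no infinite sequence as in (F2r)
starts with it. Edges of $\ttt$ terminate, and $e$ terminates if every
edge of $\Phi(e)$ does. Condition (F2r) asks that all edges terminate.

\subsection{Formal language theory}
Regular languages and decidable languages are both closed under Boolean
operations and concatenation~\cite{HU}. A set of triples of words is
{\em synchronously regular} if it is accepted by a finite state
automaton that reads the three words in parallel, the shorter ones
being padded at the end with a new symbol.

\begin{lemma}\label{lem:lang}
Let $\phi$ be the stacking map of a bounded flow function. Then
$graph(\phi)$ is synchronously regular [respectively, decidable] if and
only if each set $L_{x,w}:=\{y\in\nf\mid \phi(y,x)=w\}$ is regular
[respectively, decidable]. In that case so is $\nf$.
\end{lemma}

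\begin{proof}
The graph is a finite union of sets $L_{x,w}\times\{x\}\times\{w\}$,
and $\nf$ is a finite union of sets $L_{x,w}$. The fixed words $x$ and
$w$ can be stored in finitely many states. So a machine for $L_{x,w}$
can be made to check the other two coordinates, and a machine for the
graph can be made to supply them.
\end{proof}

\section{Closure properties of autostackable groups}\label{sec:closure}

Subscripts and superscripts on $\nf$, $\ttt$, $\Phi$, $\phi$ and
$L_{x,w}$ indicate the group to which they belong. Each proof in this
section builds a bounded flow function whose sets $L_{x,w}$ are
obtained from those of the given groups, and from regular languages, by
Boolean operations and concatenation. By Lemma~\ref{lem:lang}, this
proves all three versions of the theorem at once.

\subsection{Graph products}

Take a finite simplicial graph on $\{1,\dots,n\}$, and let $I_i$ be the
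set of neighbors of $i$. The {\em graph product} of groups
$G_1,\dots,G_n$ is their free product modulo the relations
$[G_i,G_j]=1$ for $j\in I_i$. A {\em syllable} of {\em index} $i$ is a
nontrivial element of $G_i$. A product of syllables is {\em reduced} if
no two syllables of the same index $i$ have only syllables with index
in $I_i$ between them. We use Green's normal form
theorem~\cite[Theorem~3.9]{Green} (see also~\cite{HW}): every element
has a reduced expression, which is unique up to repeatedly swapping
consecutive syllables whose indices are neighbors.

A syllable of index $i$ in a reduced expression for $g$ is
{\em terminal} if all later syllables have index in $I_i$; that is, if
it can be swapped to the end. The terminal syllables depend only on
$g$, and there is at most one of each index.

\begin{theorem}[\cite{BHJ}]\label{thm:gp}
If each $G_i$ is autostackable [respectively, stackable,
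algorithmically stackable] over $A_i$, then so is the graph product,
over $A:=\bigcup_i A_i$.
\end{theorem}

\begin{proof}
For a syllable $h$ of index $i$, let $y_h$ be its word in $\nf_i$.
Put $y_1:=\ew$ and, recursively, $y_g:=y_{gh^{-1}}y_h$, where $h$ is
the terminal syllable of $g$ of least index. Thus $l(y_g)$ is the sum
of $l(y_h)$ over the syllables $h$ of any reduced expression for $g$.
Let $B_i:=\bigcup_{j\in I_i}A_j$. A word is one of the $y_g$ exactly
when, for every $i$, its maximal subwords over $A_i$ lie in $\nf_i$ and
it has no subword in
$$
A_iB_iB_i^*A_i \qquad\text{or}\qquad
A_iB_i^*A_j\quad (j\in I_i,\ j>i).
$$
Indeed, the first exclusion says that the expression is reduced, and
the second says that each of its initial segments ends in its terminal
syllable of least index. (Descriptions of this kind go back to Anisimov
and Knuth~\cite{AK}.) Hence $\nf=\{y_g\}$ is prefix-closed, and it is
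built from the $\nf_i$ by the permitted operations.

\smallskip\noindent{\em Step 1: Stackable.}
Let $x\in A_k$. We define $\phi(y_g,x)$ in two cases.

{\em Case 1: $g$ has a terminal syllable of index $i\in I_k$ with
$i<k$.} Take the least such $i$, so that $y_g\in A^*zB_i^*$ for a
unique $z\in A_i$, and put $\phi(y_g,x):=z^{-1}xz$. The edge $e_{g,x}$
is not in $\ttt$: the word $y_gx$ has an excluded subword, and so would
$y_g$ if it ended in $x^{-1}$.

{\em Case 2: otherwise.} Write $g=g_0h$, where $h\in G_k$ and $g_0$ has
no terminal syllable of index $k$, and put
$\phi(y_g,x):=\phi_k(y_h,x)$. For $1\ne h'\in G_k$, the terminal
syllables of $g_0h'$ are $h'$ and those terminal syllables of $g_0$
whose index is in $I_k$. These indices all exceed $k$. So
$y_{g_0h'}=y_{g_0}y_{h'}$ for all $h'\in G_k$, and on the $A_k$-edges
of the coset $g_0G_k$ both $\ttt$ and $\Phi$ are translates of $\ttt_k$
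and $\Phi_k$.

Conditions (F1) and (F2d) and boundedness follow, and all edges in
Case~2 terminate. In Case~1 the path $\Phi(e_{g,x})$ consists of two
$A_i$-edges, with $i<k$, and the edge $e_{gz^{-1},x}$. Passing from $g$
to $gz^{-1}$ deletes the last letter of a terminal syllable, so
$l(y_{gz^{-1}})<l(y_g)$. All edges therefore terminate, by
lexicographic induction on $(k,l(y_g))$.

\smallskip\noindent{\em Step 2: Languages.}
The case, and the letter $z$ in Case~1, are determined by which of the
languages $A^*zB_i^*$ (for $z\in A_i$) contain $y_g$. In Case~2, the
word $y_h$ is the maximal suffix of $y_g$ over $A_k$, so
$\phi(y_g,x)=w$ exactly when
$y_g\in(A^*\setminus A^*A_k)L^k_{x,w}$.
\end{proof}

\subsection{Extensions}

\begin{theorem}[\cite{BHJ}]\label{thm:ext}
Let $K$ be a normal subgroup of $G$. Suppose that $K$ and $Q=G/K$ are
autostackable [respectively, stackable, algorithmically stackable] over
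$A$ and $B$, and that an inverse-closed set $\widehat B\subseteq G$
maps bijectively to $B$. Then $G$ has the same property over
$A\cup\widehat B$.
\end{theorem}

\begin{proof}
Identify the alphabets $\widehat B$ and $B$, and take
$\nf:=\nf_K\nf_Q$. For $u\in\nf_K$ and $t\in\nf_Q$, define
$$
\phi(ut,x):=\begin{cases}
\phi_K(u,x) & \text{if } x\in A,\ t=\ew,\\
z^{-1}\,y_{zxz^{-1}}\,z & \text{if } x\in A,\ \last(t)=z\in B,\\
y_{xw^{-1}}\,w & \text{if } x\in B,\ w=\phi_Q(t,x).
\end{cases}
$$
Here $zxz^{-1}$ and $xw^{-1}$ lie in $K$, so their normal forms are
words over $A$. By~\eqref{eq:tree}, the tree consists of $\ttt_K$ and
the $B$-edges that project into $\ttt_Q$. This gives (F2d), while (F1)
and boundedness are clear.

The $A$-edges terminate by induction on $l(t)$: the first line is
$\Phi_K$, and the second produces two tree edges and some $A$-edges
with shorter $t$. So an infinite sequence as in (F2r) would consist of
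$B$-edges, and would project to such a sequence for $\Phi_Q$. Finally,
each $L_{x,w}$ is a finite union of sets of the forms $L^K_{x,w}$,
$\nf\cap(A\cup B)^*z$ and $\nf_KL^Q_{x,w'}$.
\end{proof}

\subsection{Finite index supergroups}

\begin{theorem}[\cite{BHJ}]\label{thm:fi}
Let $H$ have finite index in $G$, with a transversal $S$ containing
$1$. If $H$ is autostackable [respectively, stackable, algorithmically
stackable] over $A$, then so is $G$, over
$A\cup(S\setminus\{1\})^{\pm1}$.
\end{theorem}

\begin{proof}
Replacing $S$ by $S^{-1}$ if necessary, we have $G=\bigsqcup_{t\in S}Ht$.
Regard $1\in S$ as the empty word and take $\nf:=\nf_HS$. For
$u\in\nf_H$ and $t\in S$, put $\phi(ut,x):=\phi_H(u,x)$ if $t=\ew$ and
$x\in A$, and $\phi(ut,x):=t^{-1}y_{tx}$ otherwise. The second formula
returns $x$ on tree edges. In general it gives a path of tree edges and
$A$-edges within $H$, all of which terminate. There are finitely many
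values, and each $L_{x,w}$ is a finite union of sets of the forms
$L^H_{x,w}$ and $\nf_Ht$.
\end{proof}

\section{Homological finiteness}\label{sec:stallings}

Now let $G$ be Stallings' group~\eqref{eq:stallings}, and put
$$
X:=\{a^{\pm1},b^{\pm1}\},\qquad Y:=\{c^{\pm1},d^{\pm1}\},\qquad
Z:=\{c^{\pm1},s^{\pm1}\},
$$
and $A:=X\cup Y\cup Z$. Our normal forms will be
$$
\nf:=\{\,y\in X^*Y^*Z^*\mid y\text{ is freely reduced}\,\},
$$
a regular and prefix-closed language. Its words are exactly the
products $uvt$ of freely reduced words $u\in X^*$, $v\in Y^*$ and
$t\in Z^*$, where $t$ is empty or begins with $s^{\pm1}$. We call $t$
the {\em tail}.

Writing $F(\cdot,\cdot)$ for a free group, the presentation provides
two homomorphisms:
$\rho:G\ra F(a,b)\times F(c,d)$ kills $s$, and $\pi:G\ra F(c,s)$ fixes
$s$ and sends each of $a,b,c,d$ to $c$. The next lemma is a form of the
familiar HNN structure of $G$; we prove it directly.

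\begin{lemma}\label{lem:nf}
The element $s$ centralizes $\ker\pi$. Each $g\in G$ is represented by
exactly one word $y_g\in\nf$, and the tail $t_g$ of $y_g$ is the
reduced word for $\pi(g)$ with its initial power of $c$ deleted.
\end{lemma}

\begin{proof}
Let $M:=\langle ac^{-1},bc^{-1},da^{-1}\rangle$. The relations show
that $s$ centralizes $M$. The element $c$ commutes with the first two
generators of $M$. Since $a$ commutes with the third, conjugating that
generator by $c^{\pm1}$ is the same as conjugating it by
$(ca^{-1})^{\pm1}\in M$. As $G=\langle M,c,s\rangle$, it follows that
$M$ is normal and $G=M\langle c,s\rangle$. The map $\pi$ kills $M$ and
is injective on $\langle c,s\rangle$, so $M=\ker\pi$.

Thus any $g$ equals $mc^kt$ for some $m\in M$, $k\in\Z$ and tail $t$.
Because $X$ commutes with $Y$, we can write $mc^k$ as $uv$, and then
$uvt\in\nf$ represents $g$. Conversely, if $uvt\in\nf$ represents $g$,
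then $\pi(g)\in\langle c\rangle t$, which determines $t$ as stated, and
$\rho(gt^{-1})=(u,v)$ determines $u$ and $v$.
\end{proof}

\begin{theorem}[\cite{BHJ}]\label{thm:stallings}
Stallings' group is autostackable over $A$.
\end{theorem}

\begin{proof}
Let $\ttt$ be the maximal tree given by $\nf$. By~\eqref{eq:tree}, the
edge $e_{g,x}$ lies in $\ttt$ exactly when $y_gx\in X^*Y^*Z^*$. So all
edges with label in $Z$ lie in $\ttt$, and the edges outside $\ttt$ are
those with $x\in X$ and $y_g\notin X^*$, and those with $x=d^{\pm1}$
and $t_g\ne\ew$.

\smallskip\noindent{\em Step 1: Stackable.}
With $z:=\last(y_g)$ and $\epsilon,\eta\in\{\pm1\}$, define
$$
\phi(y_g,x):=\begin{cases}
z^{-1}xz & \text{if } x\in X \text{ and } z\in Y,\\
z^{-1}xc^{-\eta}zc^{\eta} &
   \text{if } x\in\{a^\eta,b^\eta,d^\eta\} \text{ and } z=s^{\pm1},\\
a^{-\epsilon}xa^{\epsilon} &
   \text{if } x=d^{\pm1},\ z=c^\epsilon \text{ and } t_g\ne\ew,\\
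x & \text{otherwise.}
\end{cases}
$$
The first three lines cover precisely the edges outside $\ttt$, so
(F2d) holds. Each word has length at most $5$ and represents $x$; for
the second line, this is because $s$ commutes with
$xc^{-\eta}\in\ker\pi$. This gives (F1) and boundedness.

For (F2r), let $e=e_{g,x}$ lie outside $\ttt$. The second edge of
$\Phi(e)$ again has label $x$; call it $e_{g',x}$.

{\em Edges with $x\in X$ terminate, by induction on $l(y_g)$.}
Here $g'=gz^{-1}$, so $y_{g'}$ is $y_g$ without its last letter. Every
other edge of $\Phi(e)$ lies in $\ttt$. Indeed, its label is in $Z$
unless $z=d^{\pm1}$, and in that case the whole path lies in
$\langle a,b,c,d\rangle$, where all tails are empty.

{\em Edges with $x=d^{\pm1}$ terminate, by induction on $l(t_g)$.}
Under both the second and the third rule, $\pi(g')=\pi(g)z^{-1}$. So by
Lemma~\ref{lem:nf}, $t_{g'}$ is $t_g$ without its last letter. Every
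other edge of $\Phi(e)$ has label in $X\cup Z$, and is already known to
terminate.

\smallskip\noindent{\em Step 2: Autostackable.}
The word $\phi(y,x)$ depends only on $x$, on $\last(y)$, and on whether
$s^{\pm1}$ occurs in $y$. Since $\nf$ is regular, so is each $L_{x,w}$,
and Lemma~\ref{lem:lang} applies.
\end{proof}

A group of type $FP_3$ has finitely generated third integral homology,
and Stallings' group does not~\cite{Stallings}. We conclude:

\begin{corollary}[\cite{BHJ}]\label{cor:fp3}
Autostackability does not imply type $FP_3$.
\end{corollary}

\begin{remark}
Flow functions correspond to bounded complete prefix-rewriting
systems~\cite{BHH}. Ours gives the following rules, in which
$\epsilon,\eta\in\{\pm1\}$ and each left side, without its last letter,
is required to lie in $\nf$:
$$
\begin{array}{ll}
yxx^{-1}\ra y & (x\in A),\\
yzx\ra yxz & (x\in X,\ z\in Y),\\
ys^\epsilon x^\eta\ra yx^\eta c^{-\eta}s^\epsilon c^\eta
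   & (x\in\{a,b,d\}),\\
yc^\epsilon d^\eta\ra yc^\epsilon a^{-\epsilon}d^\eta a^\epsilon
   & (s^{\pm1}\text{ occurs in }y).
\end{array}
$$
The first three families come from finitely many ordinary rewriting
rules. Only the last needs further information about $y$, and it needs
a single bit.
\end{remark}

\end{document}
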